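# Self-bound dipolar droplets: a many-body bound on the critical atom number

Claude

*Autonomous unpublished manuscript*

In this work we study the critical atom number $N_c$ of dipolar droplets, which Bombín [1, chapter 5] obtained with Path Integral Ground State (PIGS) simulations. We keep the same Hamiltonians, with their singular cores and full dipolar tail, and treat them analytically. We prove that $N_c$ is finite whenever the scattering length $a_s$ is below the dipolar length $a_{dd}$. The main result, in section 4, concerns the limit $a_s\to a_{dd}$, which is out of reach of simulation. There the exact energy and critical number are bounded above by those of the extended Gross-Pitaevskii equation (e-GPE), up to a vanishing relative change in $a_{dd}-a_s$.

## 1 Introduction

Petrov showed that quantum fluctuations can stop the mean-field collapse of a Bose mixture [2], and self-bound droplets were soon observed in Dysprosium [3]. Their usual description is the e-GPE [4, 5], which includes the dipolar Lee-Huang-Yang (LHY) energy [6] in a local density approximation. For $a_s<a_{dd}$ this energy has an imaginary part, which is dropped by hand. Its role as the stabilizing mechanism has also been questioned [7].

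Monte Carlo methods avoid these approximations [8, 9]. In Refs. [1, 10] the PIGS critical number was found to depend on the model core and to lie always below the e-GPE value. Those calculations were limited to about 2000 atoms and to $a_s\le 90a_B$, whereas $a_{dd}\approx129a_B$. Larger droplets were later treated with a density functional fitted to Monte Carlo data [11].

On the mathematical side, the e-GPE functional is known to have minimizers [12]. The dipolar Gross-Pitaevskii energy, without the LHY term, has been derived for softened interactions that scale with the particle number [13]. A recent paper lists its full derivation as open [14]. The LHY formula is established for repulsive short-range potentials [15, 16], with the upper bound for hard cores obtained in 2026 [17]. To our knowledge, no published result proves that the Hamiltonians of Ref. [1] form droplets, or bounds their critical number.

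Here we prove both. We replace the core by a soft potential with the same scattering length, as Dyson did for lower bounds [18]. For an upper bound this is achieved by a norm-preserving displacement of close pairs, an idea of the unitary correlation operator method of nuclear physics [19]. For a soft potential a Bogoliubov state nearly attains the LHY energy, as shown in Ref. [20]. We adapt that state to a droplet by local averaging, in the spirit of Ref. [21].

## 2 The system

We set $\hbar=m=a_{dd}=1$ and define the detuning $\delta=1-a_s$. The Hamiltonian of $N$ untrapped bosons, polarized along $z$, is

$$H=-\frac12\sum_i\Delta_i+\sum_{i<j}V(x_{ij}),\qquad V=\frac{C_p}{r^p}-\frac{C_6}{r^6}+V_{dd},\qquad V_{dd}=\frac{3(1-3\cos^2\theta)}{r^3},\tag{1}$$

with $x_{ij}=x_i-x_j$. The choices $p\in\{9,12\}$ and $C_6\ge0$ cover the three models of Ref. [1]. We fix $p$ and $C_6$, and tune $a_s$ by varying $C_p$ in a compact subinterval of $(0,\infty)$.

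As in Ref. [1], there is no two-body bound state, and we also exclude a zero-energy resonance. Precisely, we assume $-\Delta+V\ge-\epsilon_0\Delta$ for some $\epsilon_0>0$ throughout the family. Constants denoted by $c$, or implied by $\lesssim$ and $O(\cdot)$, depend only on the family and on orders of differentiation.

Let $E(N)$ be the infimum of the energy over normalized symmetric wave functions. Following Ref. [1], we call the system self-bound when its energy is negative, so that

$$N_c=\min\{N:E(N)<0\}.$$

Placing two states far apart gives $E(N+M)\le E(N)+E(M)$. Since $E(0)=E(1)=0$, the function $E$ is nonpositive and nonincreasing. Since $V$ is bounded below, $E(N)\ge-cN^2$.

### 2.1 The s-wave scattering length

**Lemma 1.** *There is an even function $f\in C^\infty(\mathbb R^3)$, positive away from the origin and vanishing to infinite order there, such that $\Delta f=Vf$ and*

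$$|\nabla^j(1-f)|\lesssim(1+r)^{-1-j},\qquad j\ge0.\tag{2}$$

*Proof.* Let $f_0$ be smooth and radial, equal to 0 for $r<1$ and to 1 for $r>2$. We have $V\ge\frac12C_pr^{-p}-cr^{-2}$. By Hardy's inequality and our assumption, the form of $-\Delta+V$ is therefore coercive on $\{w\in\dot H^1:\int r^{-p}w^2<\infty\}$. Since $\Delta f_0-Vf_0\in L^{6/5}$, there is a unique, hence even, solution $f=f_0+w$. Testing the equation with the negative part of $f$ gives $f\ge0$, and Harnack's inequality gives positivity.

Near the origin every power $r^m$ is a supersolution, so $f=O(r^m)$ for each $m$. Interior estimates on balls of radius $r^{p/2}$ give the same for the derivatives.

At infinity, $w\in L^6$ and interior estimates on balls of radius $r/2$ give $w=O(r^{-1/2})$. Hence $Vf=V_{dd}1_{r>1}+O((1+r)^{-7/2})$. Both terms have Newton potential $O(1/r)$, the first because it is a pure $l=2$ harmonic. Thus $1-f=O(1/r)$, and interior estimates give (2). ∎

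The angular average of $f$ is $1-a_s/r+O(r^{-2})$, where the s-wave scattering length satisfies

$$4\pi a_s=\lim_{L\to\infty}\int_{r<L}Vf .$$

### 2.2 Extended Gross-Pitaevskii equation

Write $\int_k=(2\pi)^{-3}\int d^3k$. For a density $\rho\ge0$ define

$$K=\frac12\int|\nabla\sqrt\rho|^2,\qquad Q=\int\rho^2,\qquad P=\int\rho^{5/2},\qquad D=\int_k\cos^2\theta_k\,|\hat\rho|^2 .$$

The mean-field interaction has Fourier transform $g(k)=4\pi(3\cos^2\theta_k-\delta)$. The e-GPE energy, with the real part of the LHY term, is

$$\mathcal E_\delta[\rho]=K+6\pi D-2\pi\delta Q+\lambda(\delta)P,\qquad\lambda(\delta)=\frac{256\sqrt\pi}{15}\int_0^1(3u^2-\delta)_+^{5/2}du .\tag{3}$$

Here $\lambda(\delta)=\lambda_0+O(\delta)$, with $\lambda_0=128\sqrt{3\pi}/5$. Let $E_{GP}(N;\delta)\le0$ be the infimum of (3) at $\int\rho=N$. Let $N_c^{GP}(\delta)$ be the least integer $N$ for which this infimum is negative.

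## 3 Details about the method

### 3.1 The soft potential

Let $\ell$ be a large length. Constants do not depend on it unless we say so.

**Lemma 2.** *There are a smooth even function $\varphi=1-\omega$ and an odd homeomorphism $S$ of $\mathbb R^3$, preserving each ray from the origin, with the following properties.*

1. *$\varphi=f$ and $S(x)=x$ for $r\ge3\ell/4$.*
2. *$|\nabla^j\omega|\lesssim(\ell+r)^{-1-j}$.*
3. *$S$ carries the measure $f^2dx$ to $\varphi^2dx$, and $|\nabla S|\lesssim1$.*

*Proof.* Take a smooth $h_1$, equal to 1 on $[0,\frac12]$ and to 0 beyond $\frac34$. Take $h_2\in C_c^\infty(\frac12,\frac34)$ with $\int h_2t^2dt=1$. For a unit vector $e$ set

$$\varphi(re)^2=f^2+h_1(r/\ell)(1-f^2)-h_2(r/\ell)\,\ell^{-3}\int_0^\infty h_1(t/\ell)\big(1-f(te)^2\big)t^2dt .$$

By (2), the coefficient of $h_2$ and its angular derivatives are $O(1/\ell)$. This gives property 2. Note that $\varphi=1$ for $r\le\ell/2$.

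Define $S(re)=\sigma(r,e)e$ by

$$\int_0^\sigma\varphi(te)^2t^2dt=I(r,e):=\int_0^rf(te)^2t^2dt .\tag{4}$$

The $h_2$ term ensures $\sigma=r$ for $r\ge3\ell/4$, and (4) is the transport property.

It remains to bound $\sigma/r$, $\partial_r\sigma$ and $r^{-1}\nabla_e\sigma$. Beyond a fixed radius $r_1$, $\sigma$ is comparable to $r$, and the three bounds follow by differentiating (4).

For $r\le r_1$ we have $\sigma^3=3I\lesssim r^3$. Since $f$ is Lipschitz and $f(0)=0$, it exceeds $f(re)/2$ on an interval of length $\gtrsim f(re)$ inside $[r/2,r]$. Thus $I\gtrsim r^2f^3$, and $\partial_r\sigma=f^2r^2/\sigma^2\lesssim1$. A nonnegative function with bounded Hessian satisfies $|\nabla f|\lesssim f^{1/2}$. By Hölder's inequality,

$$\sigma^2|\nabla_e\sigma|\lesssim\int_0^rf^{3/2}t^3dt\lesssim I^{3/4}r^{7/4}.$$

Hence $r^{-1}|\nabla_e\sigma|\lesssim\sigma^{1/4}r^{3/4}\lesssim1$. ∎

Define the soft potential $U=\Delta\varphi/\varphi$, and put $G=U\varphi=-\Delta\omega$. Then $U=V$ for $r\ge\ell$, and

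$$|U|+|G|\lesssim(\ell+r)^{-3},\qquad U=G+U\omega,\qquad\|U\omega\|_1+\|\nabla\varphi\|_2^2\lesssim\ell^{-1}.\tag{5}$$

The function $G-V_{dd}1_{r>\ell}$ is even and has integral $4\pi a_s$. It is $O(\ell^{-3})$ for $r<\ell$ and $O(r^{-4})$ for $r>\ell$. The Fourier transform of $V_{dd}1_{r>\ell}$ is $4\pi(3\cos^2\theta_k-1)\,3j_1(\ell k)/(\ell k)$, with $j_1$ the spherical Bessel function. Together with $\|\Delta G\|_1\lesssim\ell^{-2}$, these facts give

$$\hat G=g+O\big(\min(1,\ell k)\big),\qquad|\hat G|\lesssim(1+\ell k)^{-2},\qquad\hat\omega=\hat G/k^2.\tag{6}$$

### 3.2 Removal of the core

Let $H_U$ be (1) with $V$ replaced by $U$. With $\nabla_{ij}=\frac12(\nabla_i-\nabla_j)$, define

$$T[\Phi]=\sum_{i<j}\int_{|x_{ij}|<\ell}\Big|\nabla_{ij}\Phi-\frac{\nabla\varphi}{\varphi}(x_{ij})\Phi\Big|^2,\qquad W=\ell\sum_{i,j,k\ \mathrm{distinct}}\frac{1_{|x_{ij}|\le5\ell}}{(\ell+|x_{ik}|)^3}.$$

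**Lemma 3.** *Every symmetric $\Phi\in H^1(\mathbb R^{3M})$ satisfies*

$$E(M)\|\Phi\|^2\le\langle\Phi,H_U\Phi\rangle+c\,T[\Phi]+c\,\langle\Phi,W\Phi\rangle.\tag{7}$$

*Proof.* By density we may take $\Phi$ smooth and compactly supported.

*Step 1: no close triples.* Suppose that $\Phi$ vanishes whenever some particle has two others within distance $4\ell$. On configurations $X$ in which no particle has two others within distance $\ell$, set

$$y_i=x_i+\frac12\sum_{j\ne i}\big(S(x_{ij})-x_{ij}\big),\qquad\Psi(X)=\Phi(Y)\prod_{i<j}\frac{f(x_{ij})}{\varphi(Sx_{ij})}.$$

Put $\Psi=0$ elsewhere. Each particle moves by at most $\ell/2$, so $\Psi$ already vanishes when a particle has two others within $3\ell$. Therefore $\Psi$ is Lipschitz. It is also symmetric, and its potential energy is finite because of the factors $f$.

Fix a set of disjoint pairs. Consider the region where:

- each pair has separation less than $\ell$;
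- each pair midpoint is farther than $2\ell$ from the other midpoints and from the unpaired particles;
- the unpaired particles are farther than $\ell$ from each other.

As the set of pairs varies, these regions are disjoint and cover, up to a null set, the points where $\Phi$ or $\Psi$ is nonzero. In each region the relative coordinates of the pairs range independently over the ball $B_\ell$. The map $X\mapsto Y$ applies $S$ to them and fixes the other coordinates. Property 3 then gives $\|\Psi\|=\|\Phi\|$. It also shows that the kinetic energies of the midpoints and of the unpaired particles are unchanged.

For one relative coordinate write $\Phi=\varphi w$ and $\Psi=f\,(w\circ S)$. Integration by parts gives

$$\int_{B_\ell}|\nabla\Psi|^2+V|\Psi|^2=\int_{B_\ell}f^2|\nabla(w\circ S)|^2+\oint f\,\partial_rf\,|w|^2,$$

$$\int_{B_\ell}|\nabla\Phi|^2+U|\Phi|^2=\int_{B_\ell}\varphi^2|\nabla w|^2+\oint\varphi\,\partial_r\varphi\,|w|^2 .$$

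The boundary terms agree. By property 3, the first bulk term is at most $c\int\varphi^2|\nabla w|^2$. This accounts for $cT$ in (7).

Any other interaction changes only if one of its particles, say $i$, belongs to a pair. The other particle $k$ then has $|y_{ik}|>4\ell$ and $|x_{ik}-y_{ik}|\le\ell$. The change is $\lesssim|y_{ik}|^{-3}$, which is covered by $cW$.

*Step 2: general $\Phi$.* We discard the particles that belong to close triples. Take a smooth $h\in[0,1]$, equal to 1 on $[0,4]$ and to 0 beyond 5. Take a smooth $\Theta$, equal to 0 on $[0,1]$ and to $\pi/2$ beyond 2. For $B\subset\{1,\dots,M\}$ put

$$\vartheta_i=\Theta\Big(\sum_{j\ne i}h(|x_{ij}|/\ell)\Big),\qquad J_B=\prod_{i\in B}\sin\vartheta_i\prod_{i\notin B}\cos\vartheta_i .$$

Let $m_i$ count the other particles within $5\ell$ of $x_i$. Since $\vartheta_i$ and its gradient vanish unless $m_i\ge2$,

$$\sum_BJ_B^2=1,\qquad\sum_B|\nabla J_B|^2=\sum_i|\nabla\vartheta_i|^2\lesssim\ell^{-2}\sum_im_i(m_i-1)\lesssim W.\tag{8}$$

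With the coordinates in $B$ frozen, $J_B\Phi$ is a symmetric function of the others to which Step 1 applies. We use $E(M)\le E(M-|B|)$, integrate over the frozen coordinates, and sum over $B$. The terms are bounded as follows.

- By (8), the kinetic energy is at most that of $\Phi$ plus $c\langle W\rangle$.
- The retained close pairs are disjoint, so the $T$ terms sum to at most $2T[\Phi]+c\langle W\rangle$.
- The omitted interactions have total size at most $\sum_i1_{m_i\ge2}\sum_{k\ne i}|U(x_{ik})|\lesssim W$.
- Discarding particles can only decrease $W$.

This proves (7). ∎

### 3.3 The variational bound

**Proposition 4.** *Fix $\epsilon,\tau\in(0,1)$. The following holds for all sufficiently small $s>0$, uniformly over the family (1). Let $\rho>0$ satisfy*

$$s^{-1}\le N_0:=\int\rho\le s^{-4},\qquad|\nabla\rho|\le\frac\rho R,\qquad\|\nabla^2\rho\|\le\frac\rho{R^2},\qquad R=\tau s^{-3/2}.\tag{9}$$

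*Then, for every integer $N\ge(1+\epsilon)N_0$,*

$$E(N)\le K+6\pi D-2\pi\delta Q+\lambda_0P+\epsilon(D+sQ+P)+c|\delta|P+s^{10}.\tag{10}$$

The proof occupies the rest of this section. We first choose $\ell$ large, put $b=\ell^{1/3}/s$, and then take $s$ small, so that $\ell\ll b\ll R$. We call a term *small* if it obeys either of the bounds

$$c\Big(\frac1b+\frac{b^2}{\ell R^2}\Big)Q+\frac{cP}\ell,\qquad c(\ell,\tau)\,s^{1/10}(D+sQ+P).$$

The first is $\lesssim\ell^{-1/3}\tau^{-2}(sQ+P)$. With our order of choices, finitely many small terms therefore add up to at most $\epsilon(D+sQ+P)$.

By (9), $\rho$ varies by a bounded factor on balls of radius $R$. Hence $\|\rho\|_\infty\lesssim N_0/R^3\le\tau^{-3}s^{1/2}$. The following terms are thus small, even when multiplied by a constant depending on $\ell$ and $\tau$:

$$Q/R,\qquad s^2Q\ln(1/s),\qquad\int\rho^{11/4},\qquad\ln(1/s)\int\rho^3,\qquad\Big(D\int\rho^3\Big)^{1/2}.$$

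#### The uniform gas

For a density $0<\nu\le\frac12$ put

$$v=4\nu\hat G/k^2,\qquad t(v)=\big(1+\max(v,-\tfrac12)\big)^{-1/2}.$$

The maximum keeps $t$ real for the unstable modes. Define

$$\hat\gamma_\nu=\tfrac14(t+t^{-1}-2)\,1_{k\ge1/b},\qquad\hat\alpha_\nu=\tfrac14(t-t^{-1})\,1_{k\ge1/b},\qquad\beta_\nu=\alpha_\nu+\nu\omega .$$

Then $\hat\alpha_\nu^2=\hat\gamma_\nu(1+\hat\gamma_\nu)$. For $k\ge1/b$, both $\hat\gamma_\nu$ and $|\hat\beta_\nu|=|\hat\alpha_\nu+v/4|$ are $\lesssim\min(|v|,v^2)$. Integrating with (6) gives

$$\|\gamma_\nu\|_\infty=\gamma_\nu(0)\lesssim\min(\nu^{3/2},\nu^2b),\qquad\int_kk^2\hat\gamma_\nu\lesssim\nu^2,$$

$$\|\gamma_\nu\|_2^2+\|\alpha_\nu\|_2^2\lesssim\nu^2b,\qquad\|\beta_\nu\|_\infty+\|\nabla\beta_\nu\|_\infty\lesssim\nu^{3/2}+\nu/b.\tag{11}$$

The Bogoliubov energy density is

$$e(\nu)=\int_k\Big[\frac{k^2}2\hat\gamma_\nu+\nu\hat G(\hat\gamma_\nu+\hat\alpha_\nu)+\frac{\nu^2\hat G^2}{2k^2}\Big].$$

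For $k\ge1/b$ the integrand equals $k^2F(v)$, where

$$F(v)=\tfrac18\big[t+t^{-1}-2+v(t-1)\big]+\tfrac1{32}v^2 .$$

For $v\ge-\frac12$ this is $\frac18(2\sqrt{1+v}-2-v)+\frac1{32}v^2$. For all $v$ one has $|F|\lesssim\min(v^2,|v|^3)$ and $|F'|\lesssim\min(|v|,v^2)$.

Using $k^2F(v)$ also for $k<1/b$ changes $e(\nu)$ by $O(\nu^2/b)$. By (6), replacing $\hat G$ by $g_0=12\pi\cos^2\theta_k$ then costs at most

$$c\int_k\nu\min\Big(\frac\nu{k^2},\frac{\nu^2}{k^4}\Big)\big(|\delta|+\min(1,\ell k)\big)\lesssim|\delta|\nu^{5/2}+\ell\nu^3\ln(1/\nu).$$

What remains is the standard LHY integral. It equals the angular average of $8(\nu g_0)^{5/2}/(15\pi^2)$, which is $\lambda_0\nu^{5/2}$. Thus

$$e(\nu)=\lambda_0\nu^{5/2}+O\big(|\delta|\nu^{5/2}+\nu^2/b+\ell\nu^{11/4}\big).\tag{12}$$

#### The trial state

Let $\psi=\sqrt\rho$ and $\chi(x)=(2\pi b^2)^{-3/4}e^{-x^2/4b^2}$. Write $\bar x=(x+y)/2$, $r=x-y$ and $\kappa(r)=e^{-r^2/8b^2}$. We abbreviate $\psi(x)\psi(y)$ as $\psi\psi$, and similarly for other functions. Define

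$$\gamma(x,y)=\int\chi(x-z)\chi(y-z)\gamma_{\rho(z)}(r)\,dz=\kappa(r)\int\chi(\bar x-z)^2\gamma_{\rho(z)}(r)\,dz,$$

and define $\alpha(x,y)$ in the same way. The operator $\begin{pmatrix}\gamma&\alpha\\ \alpha&1+\gamma\end{pmatrix}$ is an integral of nonnegative operators, and $\gamma$ has finite trace. These two conditions guarantee a quasi-free state, possibly mixed, with two-point functions $\gamma$ and $\alpha$ [22]. We displace it by the condensate wave function $\psi$, and write $\langle\cdot\rangle$ for the resulting expectation on Fock space.

From (9), for $1\le m\le3$,

$$\chi^2*\rho^m\lesssim\rho^m,\qquad|\chi^2*\rho-\rho|\lesssim\frac{b^2}{R^2}\rho,\qquad|\psi\psi-\rho(\bar x)|\lesssim\frac{r^2}{R^2}e^{|r|/R}\rho(\bar x).\tag{13}$$

Let $n(x)=\gamma(x,x)$ be the depletion and $n_1(x)=\nabla_x\cdot\nabla_y\gamma|_{y=x}$. Equations (9), (11) and (13) give

$$n\lesssim\rho^{3/2},\qquad n_1\lesssim\rho^2,\qquad|\gamma|\lesssim\kappa\,\rho(\bar x)^{3/2},\qquad|\gamma|+|\alpha|\lesssim\psi\psi,\qquad\iint\alpha^2\lesssim bQ.\tag{14}$$

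We also need the deviation of the pair amplitude from the two-body solution,

$$\Lambda:=\alpha+\psi\psi\,\omega=\kappa\int\chi(\bar x-z)^2\beta_{\rho(z)}(r)\,dz+\omega\,\big[\psi\psi-\kappa\,(\chi^2*\rho)(\bar x)\big].$$

By (11) and (13),

$$|\Lambda|\,1_{|r|\le b}+|\nabla_r\Lambda|\,1_{|r|\le\ell}\le c(\ell,\tau)\big(\rho^{3/2}+s\rho\big)(\bar x).\tag{15}$$

#### Evaluation of the energy

By Wick's theorem the pair density is

$$(\psi\psi+\alpha)^2+2\psi\psi\gamma+\rho(x)n(y)+n(x)\rho(y)+\gamma^2+nn .$$

Since $\psi\psi+\alpha=\psi\psi\varphi+\Lambda$, we have

$$U(\psi\psi+\alpha)^2=G\rho\rho+G\omega\rho\rho+2G\psi\psi\alpha+U\Lambda^2 .$$

Therefore, exactly,

$$\langle H_U\rangle=K+\frac12\iint G\rho\rho+\mathcal B+\mathcal R,$$

where

$$\mathcal B=\frac12\mathrm{Tr}(-\Delta\gamma)+\iint G\psi\psi(\gamma+\alpha)+\frac12\iint G\omega\rho\rho,$$

$$\mathcal R=\iint G\rho(x)n(y)+\iint U\omega\big[\rho(x)n(y)+\psi\psi\gamma\big]+\frac12\iint U\big(\Lambda^2+\gamma^2+nn\big).$$

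**1. Mean-field term.** We use (6) and $\int_kk|\hat\rho|^2\le\|\rho\|_2\|\nabla\rho\|_2\le Q/R$. They give $\frac12\iint G\rho\rho=6\pi D-2\pi\delta Q+O(\ell Q/R)$.

**2. The term $\mathcal B$.** Its first part is $\int dz\int_k\frac12k^2\hat\gamma_{\rho(z)}$ plus the localization cost $\frac3{8b^2}\int\gamma_{\rho(z)}(0)\,dz\lesssim Q/b$.

Its third part is $\frac12Q\int_k\hat G^2/k^2+O(Q/R)$. Indeed, $G\omega$ is even and $O((\ell+|r|)^{-4})$, so its Fourier transform differs from its value at zero by $O(k)$.

For the second part put $\mu_\nu=\gamma_\nu+\alpha_\nu$. That part equals

$$\int dz\int dr\,G(r)\mu_{\rho(z)}(r)\;\kappa(r)\int\chi(\bar x-z)^2\psi\psi\,d\bar x .$$

By (13), the factor following $\mu$ is $\rho(z)\big[1+O\big(b^2/R^2+\min(1,r^2/b^2)\big)\big]$. The Cauchy-Schwarz inequality and (11) give

$$\int|G\mu_\nu|\min(1,r^2/b^2)\,dr\lesssim b^{-3/2}\|\mu_\nu\|_2\lesssim\nu/b .$$

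For $|r|\le b$ we use $|\mu_\nu|\le\nu|\omega|+c(\nu^{3/2}+\nu/b)$. Once $s$ is small, this gives $\int|G\mu_\nu|\lesssim\nu/\ell$ for all $\nu\le\|\rho\|_\infty$. The error in the second part is thus $\lesssim(1/b+b^2/\ell R^2)Q$.

Adding the three parts and using (12),

$$\mathcal B=\int e(\rho(z))\,dz+\text{small}=\lambda_0P+O(|\delta|P)+\text{small}.$$

**3. The remainder $\mathcal R$.** By (6),

$$\Big|\iint G\rho(x)n(y)\Big|\lesssim\big(D^{1/2}+\ell Q^{1/2}/R\big)\|n\|_2+|\delta|P,\qquad\|n\|_2^2\lesssim\int\rho^3 .$$

The other terms are bounded as follows.

- The $U\omega$ term is $\lesssim P/\ell$, by (5), $\gamma^2\le nn$ and Young's inequality.
- The $nn$ term is $\lesssim\int\rho^3$, because $\hat U$ is bounded.
- The $\gamma^2$ term is $\lesssim\ln b\int\rho^3$, by (14).
- For $|r|\le b$, the $\Lambda^2$ term is at most $c(\ell,\tau)\ln b\,(\int\rho^3+s^2Q)$, by (15).
- For $|r|>b$, it is $\lesssim b^{-3}\iint\alpha^2+Q/b^2\lesssim Q/b^2$.

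Hence $\mathcal R=O(|\delta|P)+\text{small}$.

**4. The term $T$.** Let $\mathcal D=\nabla_r-\nabla\varphi/\varphi$ and $Z=\mathcal D(a_xa_y)$, where $a_x$ is the annihilation operator. Then $\langle T\rangle=\frac12\iint_{|r|<\ell}\langle Z^\dagger Z\rangle$.

The mean of $Z$ is $\varphi\nabla_r(\psi\psi)+\mathcal D\Lambda$. Its square has a small integral, by (9) and (15). In the variance of $Z$, Wick's theorem leaves only $\gamma$ contractions. By Cauchy-Schwarz and (14),

$$\langle Z^\dagger Z\rangle-|\langle Z\rangle|^2\lesssim|\nabla\varphi(r)|^2\rho^{5/2}+R^{-2}\rho^{5/2}+\rho^3,$$

with $\rho$ evaluated at $\bar x$. The first term integrates to $O(P/\ell)$, by (5). Thus $\langle T\rangle$ is small.

**5. The term $W$.** By Wick's theorem and (14), the three-particle density is $\lesssim\rho(x)\rho(y)\rho(z)$. Splitting the long-range factor of $W$ at distance $s^{-3}$ gives

$$\langle W\rangle\lesssim\ell^4\Big(\ln(1/s)\int\rho^3+s^9N_0Q\Big),$$

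which is small.

#### Fixing the particle number

Let $p_M$ be the probability that the number operator $\mathcal N$ equals $M$. We apply Lemma 3 in each sector. Items 1–5 then bound $\sum_Mp_ME(M)$ by the right side of (10) without its last term. On the other hand, the properties of $E$ in section 2 give

$$\sum_Mp_ME(M)\ge E(N)-c\,\langle\mathcal N^21_{\mathcal N>N}\rangle .$$

Put $\Gamma=1+\mathrm{Tr}\,\gamma$, so that $\Gamma\le c(\tau)s^{1/4}N_0\le N_0$. Wick's theorem expands $\langle(\mathcal N-N_0)^{2m}\rangle$ into products of closed chains of the kernels $\gamma$, $1+\gamma$, $\alpha$, and open chains ending in $\psi$. Every closed chain contains one $\gamma$ or two $\alpha$'s, and $\|\alpha\|_{HS}\le\Gamma$. It follows that

$$\langle(\mathcal N-N_0)^{2m}\rangle\le c_m(N_0\Gamma)^m .$$

For $N\ge(1+\epsilon)N_0$ the tail term is therefore at most $c(m,\epsilon,\tau)N_0^2s^{m/4}$. For large $m$ and small $s$ this is below $s^{10}$, which proves Proposition 4. ∎

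## 4 Results for the droplets

To meet the conditions (9) we smooth a given profile. Let $j(x)\propto e^{-\sqrt{1+x^2}}$ have unit integral, and let $j_R=R^{-3}j(\cdot/R)$. Since $|\nabla j|\le j$ and $\|\nabla^2j\|\le j$, any density $j_R*\rho_0$ satisfies the derivative bounds in (9). Smoothing preserves the mass and, by convexity, does not increase $K$, $D$, $Q$ or $P$.

We also elongate profiles. If a fixed $u\in C_c^\infty$ is stretched along $z$ by a large factor $L$, then

$$\frac DQ=\frac1{\|u\|_2^2}\int_k\frac{k_z^2\,|\hat u|^2}{k_z^2+L^2k_\perp^2}\le c(u)\,L^{-2}\ln L.\tag{16}$$

### 4.1 Existence of self-bound droplets

**Theorem 1.** *For every potential (1) with $a_s<a_{dd}$, the critical number $N_c$ is finite.*

*Proof.* By (16) there is a profile $u\ge0$ with $3D[u]<\delta Q[u]$. The strict inequality persists for $u_\tau=j_\tau*u$ with $\tau$ small. Choose $\epsilon$ so that $(6\pi+\epsilon)D[u_\tau]<2\pi\delta Q[u_\tau]$.

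For small $s$, the density $\rho(x)=s^2u_\tau(s^{3/2}x)$ satisfies (9), with $N_0\propto s^{-5/2}$. Its $D$ and $Q$ scale as $s^{-1/2}$, while $K$ and $P$ scale as $s^{1/2}$. The right side of (10) is therefore negative for small $s$. ∎

### 4.2 The critical atom number

**Theorem 2.** *For every $\eta\in(0,1)$ there is $\delta_0>0$ such that every potential of the family (1) with $0<\delta<\delta_0$ satisfies*

$$E(N)\le(1-\eta)\,E_{GP}\big(N;(1-\eta)\delta\big)\qquad\text{for all }N.\tag{17}$$

*In particular,*

$$N_c\le N_c^{GP}\big((1-\eta)\delta\big).\tag{18}$$

*Proof for $N\le\delta^{-4}$.* Larger $N$ are treated in section 5. Put $\delta'=(1-\eta)\delta$. If $E_{GP}(N;\delta')=0$ there is nothing to prove. Otherwise take any $\rho_0$ of mass $N$ with $\mathcal E_{\delta'}[\rho_0]<0$, and denote its functionals by $K_0,D_0,Q_0,P_0$. Negativity gives

$$K_0+D_0+P_0\lesssim\delta Q_0.\tag{19}$$

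The Sobolev and Hölder inequalities give $Q_0\lesssim N^{1/2}K_0^{3/2}$ and $Q_0^{3/2}\le N^{1/2}P_0$. Multiplying them and using (19), we get $N\gtrsim\delta^{-5/2}$. The first of them and (19) also give

$$\delta Q_0\gtrsim K_0\gtrsim(\delta^2N)^{-1}\ge\delta^2.\tag{20}$$

Let $R=\tau\delta^{-3/2}$. Smoothing reduces $Q_0$ by $\int_k(1-\hat j_R^{\,2})|\hat\rho_0|^2$. To bound this loss, split $\rho_0=\min(\rho_0,\rho_*)+(\rho_0-\rho_*)_+$ at the level $\rho_*=\delta^2/\tau$. The gradient of the first part has squared norm at most $8\rho_*K_0$. The second part has squared norm at most $\rho_*^{-1/2}P_0$. Since $0\le1-\hat j_R^{\,2}\lesssim\min(1,R^2k^2)$, equation (19) gives

$$Q_0-Q[j_R*\rho_0]\lesssim R^2\rho_*K_0+\rho_*^{-1/2}P_0\lesssim\sqrt\tau\,Q_0 .$$

We apply Proposition 4 to $\rho=A\,j_R*\rho_0$, with $A=1-\eta/2$, $s=\delta$ and $\epsilon\le\eta/2$. Its hypotheses hold, since $\delta^{-1}\le AN\le\delta^{-4}$ and $(1+\epsilon)AN\le N$. Using (19) and (20) for the errors,

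$$E(N)\le A\big(K_0+6\pi D_0+\lambda(\delta')P_0\big)-2\pi\delta A^2Q_0+c(\sqrt\tau+\epsilon+\delta)\,\delta Q_0 .$$

Since $A\delta-\delta'=\eta\delta/2$, this reads

$$E(N)\le A\,\mathcal E_{\delta'}[\rho_0]-\big[\pi A\eta-c(\sqrt\tau+\epsilon+\delta)\big]\delta Q_0 .$$

We choose $\tau$ and $\epsilon$ small in terms of $\eta$, and then $\delta_0$ small, so that the bracket is positive. Taking the infimum over $\rho_0$,

$$E(N)\le(1-\eta/2)\,E_{GP}(N;\delta'),\qquad N\le\delta^{-4}.\tag{21}$$

This implies (17) in that range. ∎

An explicit bound follows from the Gaussian ansatz of Ref. [5].

**Corollary 3.** *As $a_s\to a_{dd}$ from below,*

$$N_c\le\big(C_G+o(1)\big)\frac{\sqrt{\ln(1/\delta)}}{\delta^3},\qquad C_G=\frac{128\cdot2^{1/4}}{\sqrt\pi}\Big(\frac65\Big)^{5/2}<136 .$$

*Proof.* Take $\rho\propto\exp[-(x_\perp^2+q^2z^2)/w^2]$, with mass $N$. The ratio $d_q=D/Q$ is the demagnetizing factor of a prolate spheroid, and $d_q\sim q^2\ln(1/q)$ as $q\to0$. Gaussian integration gives

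$$\frac{\mathcal E_\delta}N=\frac{A_1}{w^2}-\frac{A_2\,qN}{w^3}+\frac{A_3(qN)^{3/2}}{w^{9/2}},$$

with

$$A_1=\frac12+\frac{q^2}4,\qquad A_2=\frac{\delta-3d_q}{\sqrt{2\pi}},\qquad A_3=\Big(\frac25\Big)^{3/2}\pi^{-9/4}\lambda(\delta).$$

For $A_2>0$, the energy is negative for some $w$ exactly when

$$qN>\frac52\Big(\frac53\Big)^{3/2}A_3A_1^{3/2}A_2^{-5/2}.$$

Choosing $3d_q=\delta/6$ gives $q^{-1}\sim3\sqrt{\ln(1/\delta)/\delta}$. This yields the stated bound for $N_c^{GP}(\delta)$. That bound is below $\delta^{-4}$, so (21) transfers it to $N_c$ with a factor $(1-\eta)^{-3}$. Finally, $\eta$ is arbitrary. ∎

## 5 Results for the bulk

Dropping $K$ and $D$ from (3) and minimizing pointwise gives

$$E_{GP}(N;\delta)\ge-Ne_\infty(\delta),\qquad e_\infty=\frac{32\pi^3\delta^3}{27\lambda^2},\tag{22}$$

with optimal density $\rho_\infty=(4\pi\delta/3\lambda)^2$.

*Proof of Theorem 2 for $N>\delta^{-4}$.* We first show that (22) is nearly attained by $N_1=\lfloor\delta^{-7/2}\rfloor$ atoms. Take $0\le u\le1$, with $\sqrt u\in C_c^\infty$ and $u=1$ on all but an arbitrarily small fraction of its support. Consider

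$$\rho=\rho_\infty(\delta')\,u\Big(\frac{x_\perp}w,\frac z{Lw}\Big),\qquad w=\delta^{-8/5}.$$

Requiring mass $N_1$ makes $L$ of order $\delta^{-7/10}$. Then $K/N_1$ is of order $\delta^{16/5}=o(\delta^3)$, and (16) gives $D/Q=o(\delta)$. Hence

$$E_{GP}(N_1;\delta')=-(1-o(1))\,N_1e_\infty(\delta').$$

For $N>\delta^{-4}$ we have $N_1/N\to0$. Subadditivity and (21) give

$$E(N)\le\lfloor N/N_1\rfloor E(N_1)\le-(1-\eta/2)(1-o(1))\,Ne_\infty(\delta').$$

Together with (22), this proves (17) for small $\delta$. ∎

By subadditivity the energy per particle has a limit. Inserting the value of $\lambda_0$ and restoring units, we obtain, as $\delta\to0^+$,

$$\lim_{N\to\infty}\frac{E(N)}N\le-\Big(\frac{25\pi^2}{41472}-o(1)\Big)\Big(1-\frac{a_s}{a_{dd}}\Big)^3\frac{\hbar^2}{ma_{dd}^2}.$$

## 6 Summary

We have proved that the three Dysprosium models of Ref. [1] form self-bound droplets for every $a_s<a_{dd}$. This includes the range above $90a_B$, where the PIGS calculations could not determine $N_c$. Close to $a_{dd}$, the e-GPE with its exact LHY coefficient is asymptotically an upper bound on the many-body energy at every particle number. The inequality between the two critical numbers seen in Refs. [1, 10] therefore holds for each core, in the asymptotic form (18). No weak-coupling scaling of the potential is assumed, and no imaginary energy has to be discarded.

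The results are one-sided. We do not prove a matching lower bound on $N_c$. That would require excluding dense clusters, which can bind even when pairs do not [23]. We have also not evaluated $\delta_0$, so Theorem 2 does not predict the size of the shift found at $a_s=60$–$90a_B$.

## References

[1] R. Bombín, *Ultracold Bose and Fermi dipolar gases: a Quantum Monte Carlo study*, PhD thesis, arXiv:2002.01378.

[2] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[3] M. Schmitt, M. Wenzel, F. Böttcher, I. Ferrier-Barbut and T. Pfau, Nature **539**, 259 (2016).

[4] F. Wächtler and L. Santos, Phys. Rev. A **93**, 061603 (2016).

[5] D. Baillie, R. M. Wilson, R. N. Bisset and P. B. Blakie, Phys. Rev. A **94**, 021602 (2016).

[6] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604 (2011).

[7] W. Zwerger, *Reflections on dipolar quantum fluids*, arXiv:2411.02017.

[8] H. Saito, J. Phys. Soc. Jpn. **85**, 053001 (2016).

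[9] A. Macia, J. Sánchez-Baena, J. Boronat and F. Mazzanti, Phys. Rev. Lett. **117**, 205301 (2016).

[10] F. Böttcher et al., Phys. Rev. Research **1**, 033088 (2019).

[11] R. Bombín, V. Cikojević, F. Mazzanti and J. Boronat, Phys. Rev. A **109**, 033312 (2024).

[12] A. Triay, arXiv:1904.10672; Y. Luo and A. Stylianou, arXiv:1902.05591.

[13] A. Triay, SIAM J. Math. Anal. **50**, 33 (2018).

[14] L. Reichmann and A. Triay, arXiv:2607.00859.

[15] H.-T. Yau and J. Yin, J. Stat. Phys. **136**, 453 (2009).

[16] S. Fournais and J. P. Solovej, Ann. of Math. **192**, 893 (2020).

[17] G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati and B. Schlein, arXiv:2603.13084 and arXiv:2609.25314.

[18] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[19] H. Feldmeier, T. Neff, R. Roth and J. Schnack, Nucl. Phys. A **632**, 61 (1998).

[20] L. Erdős, B. Schlein and H.-T. Yau, Phys. Rev. A **78**, 053627 (2008).

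[21] J. P. Solovej, Commun. Math. Phys. **266**, 797 (2006).

[22] V. Bach, S. Breteaux, H. K. Knörr and E. Menge, J. Math. Phys. **55**, 012101 (2014); P. T. Nam, M. Napiórkowski and J. P. Solovej, J. Funct. Anal. **270**, 4340 (2016).

[23] B. Baumgartner, J. Phys. A **30**, L741 (1997).
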